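# The Price of Tuning Ridge Regression for Out-of-Sample Prediction in High-Dimensional Linear Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much predictive accuracy is lost when the ridge parameter in a linear model with Gaussian predictors must be learned from the data. The predictor covariance is known; the signal strength and the noise level are not. With $n$ observations and $d$ predictors, we construct an estimator whose out-of-sample prediction error exceeds that of the oracle ridge estimator by at most $\{2+o(1)\}\mathrm{Var}(y)/n$. The bound is uniform over all $d$ and all parameter values, including $d=n$ and vanishing noise. The constant 2 is optimal whenever $d\to\infty$ and $d=o(n^2)$. For every $n$ and $d$, the minimax regret is of order $\min(1/n,\,n/d)\mathrm{Var}(y)$. When $d/n\to\rho$, we also find the exact $1/n$ term at each signal-to-noise ratio and show that it cannot be improved.

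*AMS subject classifications:* Primary 62J07; secondary 62C20, 15B52.

*Keywords:* ridge regression, oracle inequality, minimax regret, second-order efficiency, random matrix theory.

## 1. Introduction

Ridge regression is a basic tool for prediction when a high-dimensional signal is not sparse. Consider the linear model
$$y=X\beta+\epsilon,$$
where the rows of the $n\times d$ matrix $X$ are iid $N(0,\Sigma)$ and $\epsilon\sim N(0,\sigma^2I)$ is independent of $X$. The best ridge parameter depends on the signal-to-noise ratio $\eta^2=\beta^T\Sigma\beta/\sigma^2$, which is unknown in practice.

Dicker (2011, Proposition 10) showed that if $d/n$ stays in a compact subset of $(0,1)$, then estimating $\eta^2$ changes the standardized predictive risk by $O\{n^{-1/2}(1+\eta^2)^{-1}\}$. He conjectured that adaptation is also possible when $d\ge n$. Later work confirmed this to first order (Section 3.2). This paper identifies the size of the remaining error.

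Our main result is that an explicit estimator $\check\beta$ satisfies
$$E(y_{new}-x_{new}^T\check\beta)^2\le\inf_{\lambda}E\{y_{new}-x_{new}^T\hat\beta_r(\lambda)\}^2+\{2+o(1)\}\frac{\mathrm{Var}(y_{new})}{n},\tag{1}$$
where $\hat\beta_r(\lambda)$ is the ridge estimator and $o(1)$ depends only on $n$. Thus (i) the cost of tuning is of order $1/n$, and (ii) no restriction on $d$ or $\eta^2$ is needed. We also show that (iii) no estimator achieves a smaller constant.

## 2. Preliminaries: Definitions and notation

### 2.1 Predictive risk and regret

The oracle ridge estimator uses $\Sigma$, and we take $\Sigma$ to be known. Replacing $X$ by $X\Sigma^{-1/2}$, we assume $\Sigma=I$. Write $V=(\beta,\sigma^2)$ and define
$$R_V(\hat\beta)=\sigma^{-2}E_V\|\hat\beta-\beta\|^2,\qquad \hat\beta_r(\lambda)=(X^TX+n\lambda I)^{-1}X^Ty.$$
The out-of-sample prediction error of $\hat\beta$ is $\sigma^2\{1+R_V(\hat\beta)\}$. By Proposition 5 of Dicker (2011), the best nonrandom $\lambda$ is $d/(n\eta^2)$, and the resulting oracle estimator $\hat\beta_r^*$ has risk
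$$R_V(\hat\beta_r^*)=E\,\mathrm{tr}\{X^TX+(d/\eta^2)I\}^{-1}.\tag{2}$$
The regret and the minimax regret are
$$\mathrm{Reg}_V(\hat\beta)=R_V(\hat\beta)-R_V(\hat\beta_r^*),\qquad \mathcal R(n,d)=\inf_{\hat\beta}\sup_V\frac{\mathrm{Reg}_V(\hat\beta)}{1+\eta^2},$$
where the infimum is over all measurable estimators. Since $\mathrm{Var}(y_{new})=\sigma^2(1+\eta^2)$, the quantity $\mathcal R$ measures excess prediction error in units of the outcome variance.

### 2.2 The estimator

For $\theta=(\theta_1,\theta_2)\in(0,\infty)^2$, let $\Omega_\theta=\theta_1I+\theta_2XX^T$ and let $f_\theta$ be the $N(0,\Omega_\theta)$ density. Then $\hat\beta_\theta=\theta_2X^T\Omega_\theta^{-1}y$ is the ridge estimator with $n\lambda=\theta_1/\theta_2$. For large $n$ and $n^{1/4}\le d\le n^3$, define
$$\check\beta=\frac{\int\hat\beta_\theta f_\theta(y)\,d\theta}{\int f_\theta(y)\,d\theta}.\tag{3}$$
This is the posterior mean under a flat prior on the two variance components. The scale of $\theta$ can be integrated out, so (3) is a one-dimensional average of ridge estimators.

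We make one technical adjustment. If $0<n-d<32$, we first replace $(y,X)$ by $(U^Ty,U^TX)$, where the columns of $U$ are an orthonormal basis for the column space of $X$. This leaves every ridge estimator unchanged.

Classical estimators suffice in the two extreme ranges. If $d>n^3$, set $\check\beta=0$. If $d<n^{1/4}$, use the James–Stein rule (Baranchik, 1973)
$$\check\beta=\left\{1-\frac{(d-2)_+\|y-X\hat\beta_{ols}\|^2}{(n-d+2)\|X\hat\beta_{ols}\|^2}\right\}\hat\beta_{ols}.$$

### 2.3 The second-order term

For $\rho>0$, the asymptotic oracle risk $R=R_r(\rho,\eta^2)$ of Dicker (2011) is the nonnegative root of
$$\rho R^2+\{\rho-\eta^2(\rho-1)\}R-\rho\eta^2=0.$$
Put
$$m=\frac1{1+R},\qquad p=1-\frac{1-m}\rho,\qquad a=\frac{m(1-m)}\rho,\qquad D=p+a,$$
so that $R=\eta^2p$, and define
$$\Gamma(\rho,\eta^2)=\frac{2p\,(D+a^2)}{m\,D^3}.\tag{4}$$

## 3. Overview of results

### 3.1 Upper and lower bounds

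Section 4 contains the oracle inequality (1) and the expansion $\mathrm{Reg}_V(\check\beta)\sim\Gamma/n$. Section 5 contains matching lower bounds. Lemmas are collected in Appendix A, and the propositions are proved in Appendix B.

The upper bound has two parts. In most of the parameter space, the likelihood for $\eta^2$ is locally Gaussian and the regret can be computed. This can fail when $d$ is close to $n$ and the noise is small, because the information about $\sigma^2$ may then come from a bounded number of small singular values. There we use an exact inequality that follows from the flatness of the prior (Lemma A3(c)).

### 3.2 Related work

Dicker (2016) proved that ridge regression is asymptotically minimax over spheres. For known $\sigma^2$, he obtained adaptive minimaxity when $\eta^2\gg n^{-1/2}$. Dicker (2014) and Dicker and Erdogdu (2016) estimated the variance components when $d>n$. Limiting risks for general covariances appear in Dobriban and Wager (2018) and Hastie et al. (2022).

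Hastie et al. (2022) and Patil et al. (2021) showed that cross-validation attains the limiting oracle risk. Stark and Dörnemann (2026) bounded the excess risk of generalized cross-validation by $O_P(n^{-1/2})$, for $d\asymp n$ and a compact range of penalties. These cross-validation results allow non-Gaussian predictors and unknown $\Sigma$, and ours do not.

The closest result in spirit is due to Bellec and Yang (2019), who sharpened Kneip (1994). For a fixed design and known $\sigma^2$, they showed that tuning costs at most $C\sigma^2$ in total *in-sample* error. Their bound does not cover out-of-sample error or unknown $\sigma^2$, and its constant is unspecified.

Several ideas in the proofs are borrowed:

- The use of superharmonic marginal densities is due to Stein (1981).
- The inequality for a truncated normal mean in Appendix B is a one-dimensional form of the argument of Hartigan (2004).
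- Comparing a fixed signal with a Gaussian one through orthogonal invariance follows Dicker (2016) and Dicker and Erdogdu (2016).
- The lower bound adapts the van Trees inequality (Gill and Levit, 1995).

## 4. Upper bounds

### 4.1 A sharp oracle inequality

**Proposition 1.**
$$\limsup_{n\to\infty}\ \sup_{d\ge1}\ \sup_V\ \frac{n\,\mathrm{Reg}_V(\check\beta)}{1+\eta^2}\le2.$$

*Remark 1.* Suppose that $d\asymp n$ and $\eta^2$ is bounded. Then $R_V(\hat\beta_r^*)\asymp\eta^2$. Hence the risk of $\check\beta$ is at most $1+o(1)$ times the oracle risk as soon as $\eta^2\gg n^{-1}$. The corresponding condition in Dicker (2011, 2016) is $\eta^2\gg n^{-1/2}$.

### 4.2 The second-order risk

Fix $\alpha=10^{-3}$. The *threshold region* is defined by
$$|d-n|\le n^{1-\alpha}\quad\text{and}\quad\eta^2\ge n^{2\alpha}.\tag{5}$$

**Proposition 2.**

(a) Uniformly over $n^{1/4}\le d\le n^3$ and $V$ outside the threshold region,
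$$\mathrm{Reg}_V(\check\beta)\le\{1+o(1)\}\,\Gamma(d/n,\eta^2)/n.$$

(b) If $d/n\to\rho\in(0,\infty)$ and $\eta^2\to\eta_0^2\in(0,\infty)$, then $n\,\mathrm{Reg}_V(\check\beta)\to\Gamma(\rho,\eta_0^2)$.

**Corollary 1.** Fix $\Theta<1$. Uniformly over $n^{1/4}\le d\le\Theta n$ and all $V$,
$$\mathrm{Reg}_V(\check\beta)\le\frac{4+o(1)}{(1-\Theta)^4}\cdot\frac1n\cdot\frac{d}{d+n\eta^2}.$$

*Remark 2.* In the setting of Proposition 10 of Dicker (2011), this bound is $O\{n^{-1}(1+\eta^2)^{-1}\}$. It keeps the decay in $\eta^2$ and gains a factor $n^{-1/2}$.

## 5. Lower bounds

### 5.1 Global and local bounds

**Proposition 3.**

(a) There is an absolute constant $c>0$ such that $\mathcal R(n,d)\ge c\min(1/n,\,n/d)$ for all $n,d\ge1$.

(b) If $d\to\infty$ and $d/n^2\to0$, then $\liminf n\mathcal R(n,d)\ge2$.

(c) Let $d/n\to\rho\in(0,\infty)$, $\eta_0^2>0$ and $\varepsilon>0$. Put $\mathcal N=\{V:|\sigma^2-1|\le\varepsilon,\ |\eta^2-\eta_0^2|\le\varepsilon\}$. Then
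$$\liminf_{n\to\infty}\ \inf_{\hat\beta}\ \sup_{V\in\mathcal N}\ n\,\mathrm{Reg}_V(\hat\beta)\ge\Gamma(\rho,\eta_0^2).$$

### 5.2 A comparative analysis: Minimax regret

**Corollary 2.** There are absolute constants $c,C>0$ such that, for all $n,d\ge1$,
$$c\min(1/n,\,n/d)\le\mathcal R(n,d)\le C\min(1/n,\,n/d).$$
If $d\to\infty$ and $d/n^2\to0$, then $n\mathcal R(n,d)\to2$, and $\check\beta$ attains this limit.

Propositions 2(b) and 3(c) show that $\check\beta$ is also locally minimax to second order. The normalized local cost $\Gamma(\rho,\eta^2)/(1+\eta^2)$ equals 2 at $\eta^2=0$ and never exceeds 2. As $\eta^2\to\infty$, it tends to $0$, $1/2$ or $2$ according as $\rho<1$, $\rho=1$ or $\rho>1$.

## 6. Discussion

For Gaussian predictors with known covariance, the cost of not knowing the signal-to-noise ratio is asymptotically $2\,\mathrm{Var}(y)/n$ in the worst case.

Some questions remain. The constant 2 is asymptotic, and we have not determined whether $\mathcal R(n,d)\le2/n$ holds for every $n$ and $d$. For bounded $d$ and for $d\gtrsim n^2$, we obtain the order of $\mathcal R$ but not its exact constant. Our upper bounds concern $\check\beta$, and we make no claim about the regret of cross-validation.

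## Appendices

### Appendix A: Required lemmas

**Conventions.** In Lemmas A2–A4, $n^{1/4}\le d\le n^3$ and $\eta>0$. To prove uniform statements, we argue along an arbitrary sequence $(d,\eta)$ indexed by $n$. Passing to a subsequence, we assume that $d/n$ has a limit in $[0,\infty]$, and that (5) holds either for all $n$ (the *threshold case*) or for no $n$ (the *regular case*). We write $\rho=d/n$, $r=n\wedge d$, $t=\eta^2/d$ and $\Gamma=\Gamma(\rho,\eta^2)$.

By equivariance, the risks depend on $V$ only through $\eta^2$. We therefore take $\sigma=1$ and $\beta=\sqrt t\,\varrho g$, where $g\sim N(0,I_d)$ is independent of $(X,\epsilon)$ and $\varrho=\sqrt d/\|g\|$.

Let $N\in\{n,d\}$ be the number of rows after the adjustment in Section 2.2. Let $s_1\le\dots\le s_N$ be the eigenvalues of $K=XX^T$. The kernel of $K$ has dimension $0$ or at least $32$. Put
$$w(s)=(1+ts)^{-1},\quad w_i=w(s_i),\quad W=(I+tK)^{-1},\quad\widetilde W=(I+tX^TX)^{-1},$$
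$$A=\sum_i(w_i-\bar w)^2,\qquad B=\sum_iw_i^2(1-w_i),\qquad\gamma_i=\sqrt{2/A}\,(w_i-\bar w),$$
where $\bar w$ is the mean of the $w_i$. In the singular bases of $X$, the vector $\zeta=W^{1/2}y$ has coordinates
$$\zeta_i=\sqrt{w_i}\,\epsilon_i+\varrho\sqrt{1-w_i}\,g_i.\tag{6}$$

For $\theta\in(0,\infty)^2$, define
$$\tau=\theta_2/t,\qquad v_i=\theta_1w_i+\tau(1-w_i),\qquad\ell_i=\log v_i,\qquad Q_\theta=y^T\Omega_\theta^{-1}y=\sum_i\zeta_i^2/v_i.$$
The oracle corresponds to $\theta_0=(1,t)$, and we write $Q_0=\|\zeta\|^2$. Direct calculation gives
$$G_\theta:=\hat\beta_\theta-\hat\beta_r^*=-t(\theta_1-\tau)X^TW^2\,\mathrm{diag}(v_i)^{-1}y.\tag{7}$$

Angle brackets denote averages over the posterior density, which is proportional to $f_\theta(y)$. Thus $G:=\check\beta-\hat\beta_r^*=\langle G_\theta\rangle$. Probability statements involving $\theta$ refer to a draw from this posterior. Under the posterior, $Q_\theta\sim\chi^2_{N-4}$ independently of $\theta_1/\theta_2$.

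We use three terms for the size of random quantities:

- An event is *overwhelming* if its complement has probability $O(n^{-j})$ for every $j$.
- $Y\prec b$, or $Y=O_\prec(b)$, means that $\{|Y|\le n^\varepsilon b\}$ is overwhelming for every $\varepsilon>0$.
- $Y$ is *tame* if each of its absolute moments is eventually bounded by a power of $n$.

If $Y\prec b$ and $Y/b$ is tame, then every moment of $Y/b$ is $O(n^\varepsilon)$, so the bound may be averaged. We set $\iota=n^{-1/9}$ and note that $r^{-1/2}\le\iota$.

**Lemma A1.** Let $F$ be the Marčenko–Pastur approximation to the spectral distribution of the $n\times n$ matrix $XX^T$; it has mean $d$ and variance $nd$. Put $A_0=n\mathrm{Var}_F(w)$ and $B_0=n\int w^2(1-w)\,dF$. Then
$$2tB_0\left(\frac1{A_0}+\frac1d\right)=\frac\Gamma n,\qquad\max\{2p,\ 2p^2(1+\eta^2)\}\le\Gamma\le2(1+\eta^2).$$
Moreover, $p=\rho/(\rho+m\eta^2)$ and $p\ge1-1/\rho$.

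*Proof.* The Marčenko–Pastur equation states that $\int w\,dF=m$, where $\eta^2=(1-m)/(mp)$. This and the definition of $p$ give the last two claims.

Note that $D=1-(1-m)^2/\rho$. Differentiating in $t$ gives $t\,dm/dt=-m(1-m)p/D$. Since $t\,\partial_tw=-w(1-w)$, we obtain successively
$$\int w^2dF=\frac{m^2}D,\qquad\int w^2(1-w)\,dF=\frac{m^2(1-m)p^2}{D^3}.$$
Hence $A_0=da^2/D$ and $tB_0/d=a^2p/(nmD^3)$, which proves the identity.

Since $1+\eta^2=(1-a)/(mp)$,
$$\frac\Gamma{1+\eta^2}=\frac{2(1-a/D)^2(1+a^2/D)}{1-a}.$$
We have $0\le a\le D\le1$. Thus $1-a/D\le1-a$ and $(1-a/D)(1+a^2/D)\le1$, which gives the upper bound. The lower bounds follow from this display and (4). $\square$

**Lemma A2.** Let $s_{\min}$ be the smallest positive eigenvalue of $K$, let $s_{\rm med}$ be the $\lceil r/2\rceil$-th largest, and put $\kappa=s_N/s_{\min}$.

(a) $E\kappa^{1/4}\le n^C$, and $s_N$ and $1/s_{\rm med}$ are tame. If $|d-n|\to\infty$, then $1/s_{\min}$ is tame.

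There is an overwhelming event $\mathcal E$, depending only on $X$, on which the following hold.

(b) In the regular case, there are nonrandom $w_*,u_*\le1$ such that $w_i\le w_*$ and $1-w_i\le u_*$ whenever $s_i>0$, and
$$A\le ru_*^2,\qquad B\ge cn^{-4\alpha}rw_*^2u_*,\qquad\max_i|\gamma_i|\le\iota.$$
Also $A/A_0\to1$ and $B/B_0\to1$, uniformly on $\mathcal E$.

(c) In the threshold case, put $k=\lceil4n^{1-\alpha}\rceil$. Then $s_i\asymp i^2/n$ for $i\ge k$, and
$$s_{\lceil3N/4\rceil}-s_{\lceil N/4\rceil}\ge cn,\qquad 1/t\le Cs_k,\qquad\mathrm{tr}\,W\le Ck.$$

*Proof.* We use three standard facts.

1. With probability at least $1-2e^{-x^2/2}$, all nonzero singular values of $X$ lie within $\sqrt r+x$ of $\sqrt{n\vee d}$ (Davidson and Szarek, 2001, Theorem II.13).
2. If $d/n$ stays in a compact subset of $(0,\infty)$, the expected spectral distribution is within $O(n^{-5/48})$ of $F$ in Kolmogorov distance (Bai, 1993). Changing one row changes the empirical distribution function by $O(1/n)$. By Azuma's inequality, the empirical distribution is therefore within $n^{-1/10}$ of $F$ with overwhelming probability.
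3. The Gaussian polynomials $\mathrm{tr}\,XX^T$ and $\|XX^T-dI\|_F^2$ have means $nd$ and $nd(n+1)$. Their relative variances are $O(1/n)$ by the Poincaré inequality. By hypercontractivity, $\mathrm{tr}\,K\sim nd$ and $\sum(s_i-\bar s)^2\sim n^2d$ with overwhelming probability.

For (a), note that $1/s_{\min}$ is at most the trace of an inverse Wishart matrix. This trace is a sum of $r$ variables, each distributed as $1/\chi^2_{|d-n|+1}$. The claims about $\kappa$ and $s_{\min}$ follow by Hölder's inequality. For $s_{\rm med}$, apply the same bound to a submatrix with $\lceil r/2\rceil$ rows or columns and use interlacing.

For (b), let $s_\pm=\{\sqrt{n\vee d}\pm(\sqrt r+n^{1/10})\}^2$, except that $s_-=0$ if $|d-n|\le n^{1-\alpha}$. On $\mathcal E$, the positive eigenvalues lie in $[s_-,s_+]$. Put $w_*=w(s_-)$ and $u_*=1-w(s_+)$.

In the regular case, either $s_+/s_-\le Cn^{2\alpha}$ or $1+ts_+\le Cn^{2\alpha}$. Hence $w(s_+)\ge cn^{-2\alpha}w_*$. Also
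$$\sum(1-w_i)\ge u_*\,\mathrm{tr}K/s_+\ge cru_*.$$
The bound on $B$ follows, and $A\le\sum(1-w_i)^2\le ru_*^2$.

Let $o_w$ be the oscillation of $w$ on the smallest interval containing $[s_-,s_+]$ and all the $s_i$. We use
$$A=\frac1{2N}\sum_{i,j}(w_i-w_j)^2=\frac{t^2}{2N}\sum_{i,j}w_i^2w_j^2(s_i-s_j)^2.\tag{8}$$
If $d<n-n^{1-\alpha}$, the pairs containing a zero eigenvalue give $A\ge cn^{-\alpha}ru_*^2$, while $o_w=u_*$. Otherwise all the $s_i$ lie in $[s_-,s_+]$. Then $A\ge ct^2w(s_+)^4n^2d$ and $o_w\le Ctw_*^2\sqrt{nd}$. In both cases $o_w^2\le Cn^{8\alpha}A/r$, which gives $\max|\gamma_i|\le\iota$.

It remains to compare $A,B$ with $A_0,B_0$. If $\lim\rho\in(0,\infty)$, fact 2 and integration by parts give
$$|A-A_0|\le Cn^{9/10}o_w^2=o(A),\qquad|B-B_0|\le Cn^{9/10}w_*^2u_*=o(B).$$
If $\rho\to0$ or $\rho\to\infty$, then $s_+/s_-\to1$, so $B\sim B_0\sim rw_*^2u_*$. In the first case, $A\sim A_0\sim du_*^2$. In the second, (8) and fact 3 give $A\sim A_0\sim t^2w_*^4n^2d$.

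For (c), add or delete $|d-n|$ columns and apply fact 2 to the resulting square matrix. The empirical distribution function of the $s_i/n$ is then within $2n^{-\alpha}$ of the square Marčenko–Pastur distribution function. The latter is continuous and of order $\sqrt x$ on $[0,4]$. This gives the claims about the eigenvalues. Finally, $1/t\le2n^{1-2\alpha}$ and $\mathrm{tr}\,W\le k+t^{-1}\sum_{i>k}s_i^{-1}$. $\square$

For the next lemma, let $P(y)=\int f_\theta(y)\,d\theta$ and $\psi=-\nabla\log P=\langle\Omega_\theta^{-1}y\rangle$. The function $P$ is homogeneous of degree $4-N$, so $y^T\psi=N-4$. We may therefore write
$$W^{-1/2}\psi=\frac{N-4}{Q_0}\,\zeta+\Xi,\qquad\Xi\perp\zeta.\tag{9}$$
Let $\partial_\epsilon=\epsilon^T\nabla_\epsilon$. Gaussian integration by parts gives $E\,\partial_\epsilon\phi=E(\|\epsilon\|^2-N)\phi$.

**Lemma A3.** The following hold conditionally on $X$.

(a) For symmetric $M$ and $Z\sim N(0,I_N)$, $E\exp(\zeta^TM\zeta)\le E\exp(Z^TMZ)$. In particular, $\sum b_i(\zeta_i^2-1)\prec\|b\|$ for any vector $b$ determined by $X$, and $1/Q_0$ is tame.

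(b) Let $\Phi(y)\in\mathbb R^d$ be homogeneous of degree one and weakly differentiable, with $\Phi$ and its Jacobian square integrable. (This includes $\Phi=G$.) Then
$$E\,\Phi^T(\hat\beta_r^*-\beta)=-\frac1dE\,\partial_\epsilon(\beta^T\widetilde W\Phi)=-\frac1dE(\|\epsilon\|^2-N)\,\beta^T\widetilde W\Phi.$$

(c) $E\|\Xi\|^2$ is finite, and
$$E\|\Xi\|^2\le4-\frac{2(N-4)}d+\frac1dE(\|\epsilon\|^2-N+2)\,\epsilon^T\psi.$$

*Proof.* (a) Assume the right side is finite. Replace $\beta$ by $\sqrt x\,\beta$ and integrate over $\epsilon$. The result has the form $c_1e^{c_2x}$, which is convex in $x$. Apply Jensen's inequality with an independent $x\sim\chi^2_d/d$, under which $\zeta$ is standard normal. The two consequences follow from the moment generating function and the Laplace transform, respectively.

For (b) and (c), we first check regularity. Let $y_0$ be the projection of $y$ on $\ker K$, or $y_0=y$ if $K$ is nonsingular. Then $\|\Omega_\theta^{-1}\|\le C(X)Q_\theta/\|y_0\|^2$. Hence $\psi$, $H=\nabla\psi$ and $\nabla G$ are bounded by $C(X)$ times $\|y_0\|^{-1}$, $\|y_0\|^{-2}$ and $\|y\|/\|y_0\|$, respectively. Since $y_0$ has at least 32 dimensions, the integrations by parts below are valid.

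For a map $\Phi$ with Jacobian $\dot\Phi$, Stein's lemma and the divergence theorem on the sphere $\|\beta\|^2=dt$ give
$$E\,\epsilon^TX\Phi=E\,\mathrm{tr}(\dot\Phi X),\qquad t\,E\,\mathrm{tr}(\dot\Phi X)=E\,\beta^T\Phi+\frac1dE\,\beta^T(\dot\Phi X\beta-\Phi).\tag{10}$$
If $\Phi$ is homogeneous of degree $j$, then $\dot\Phi X\beta=j\Phi-\partial_\epsilon\Phi$.

(b) We have $\hat\beta_r^*-\beta=\widetilde W(tX^T\epsilon-\beta)$. Apply (10) to $\widetilde W\Phi$ with $j=1$.

(c) The heat equations
$$\mathrm{tr}\,\nabla^2f_\theta=2\,\partial f_\theta/\partial\theta_1,\qquad\mathrm{tr}\,K\nabla^2f_\theta=2\,\partial f_\theta/\partial\theta_2$$
can be integrated over the quadrant. Only nonpositive boundary terms remain, so $\mathrm{tr}(W^{-1}\nabla^2P)\le0$. Since $H=\psi\psi^T-\nabla^2P/P$,
$$\mathrm{tr}(W^{-1}H)\ge\|W^{-1/2}\psi\|^2=(N-4)^2/Q_0+\|\Xi\|^2.$$

Now use $E\,\mathrm{tr}H=E\,\epsilon^T\psi$, and apply (10) to $\Phi=X^T\psi$ with $j=-1$. Since $\beta^T\Phi=N-4-\epsilon^T\psi$, we get
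$$E\,\mathrm{tr}(W^{-1}H)=(N-4)\left(1-\frac2d\right)+\frac1dE(\|\epsilon\|^2-N+2)\,\epsilon^T\psi.$$
Finally, $EQ_0=N$, so Jensen's inequality gives $E(N-4)^2/Q_0\ge N-8$. $\square$

**Lemma A4.** Put $L=f_\theta(y)/f_{\theta_0}(y)$ and $\Delta=\frac12\sum_i\log\cosh(\ell_i/2)$. Let $\chi=\Gamma$ in the regular case and $\chi=t$ in the threshold case. Let $\Pi$ be the projection on the row space of $X$.

(a) $E\exp\{c(\Delta+|\log L|)\}\le n^C$ for some $c>0$. In particular, $\Delta+|\log L|\prec1$.

(b) The variables $v_N$, $1/v_N$, $\|G_\theta\|^2/\chi$ and $\|\Pi\widetilde W\beta\|^2/\chi$ are tame.

*Proof.* (a) Lemma A3(a) gives $E(L^{1/2}\mid X)\le e^{-\Delta}$ for each fixed $\theta$. Attach to $\theta$ the rectangle
$$\mathcal C_\theta=\theta+\left[0,\frac{\theta_1+\theta_2s_1}N\right]\times\left[0,\frac{\theta_1+\theta_2s_N}{Ns_N}\right].$$
Its area is $v_1v_N|\mathcal C_{\theta_0}|$. In moving from $\theta$ to any point of $\mathcal C_\theta$, each $v_i$ increases by a factor of at most $1+2/N$. Thus $L$ decreases by a factor of at most $e$, and $\Delta$ changes by at most $1/2$.

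If $s_i,s_j>0$, then $|\ell_i-\ell_j|\le|\log(s_i/s_j)|\le\log\kappa$. The 32 smallest eigenvalues are either all zero or all positive. Using these and the 32 largest, together with $\cosh x\ge e^{|x|}/2$, we obtain
$$e^{-\Delta/4}\le C\kappa^4e^{-2|\ell_1|-2|\ell_N|}.\tag{11}$$
Also $v_1\ge\theta_1/(1+ts_1)$ and $v_N\ge\theta_2s_N/(1+ts_N)$. Hence
$$\int e^{-2|\ell_1|-2|\ell_N|}\,d\theta\le4N^2|\mathcal C_{\theta_0}|.$$
It follows that $\mathcal I=|\mathcal C_{\theta_0}|^{-1}\int L^{1/2}e^{\Delta/2}d\theta$ satisfies $E(\mathcal I\mid X)\le CN^2\kappa^4$.

Let $Y=L^{-1/2}e^{\Delta/2}$. Since $\int L\,d\theta\ge e^{-1}|\mathcal C_{\theta_0}|$, we have $\langle Y\rangle\le e\,\mathcal I$. Restricting the integral in $\mathcal I$ to $\mathcal C_\theta$ and using (11) gives $L^{1/2}\le C\kappa^4\mathcal I$ for every $\theta$. Now $\Delta=2\log Y+\log L$ and $\Delta\ge0$, so
$$\Delta+|\log L|\le C(1+\log\kappa+\log_+\mathcal I+\log_+Y).$$
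Part (a) follows from Hölder's inequality and $E\kappa^{1/4}\le n^C$.

(b) One of the $\lceil r/2\rceil$ largest indices has $|\ell_i|\le C+C\Delta/r$. Therefore
$$|\ell_N|\le\log(s_N/s_{\rm med})+C+C\Delta/r,$$
and $v_N^{\pm1}$ are tame by (a) and Lemma A2(a).

We have $\|\hat\beta_\theta\|^2\le\theta_2Q_\theta$ and $\theta_2\le v_N(t+1/s_N)$. Thus $\|G_\theta\|^2$ and $\|\Pi\widetilde W\beta\|^2$ are tame multiples of $1+\eta^2$. By Lemma A1, $1+\eta^2\le n^C\chi$ unless $d<n-n^{1-\alpha}$ and $\eta\ge1$.

In that remaining case, the $n-d$ zero eigenvalues show that $|\ell_1|\le C+C\Delta/(n-d)$, so $v_1^{\pm1}$ are tame. Every $v_i$ lies between $v_1$ and $v_N$, and $\theta_1-\tau=(v_1-v_N)/(1-w_N)$. Also $w_i\le1/(ts_{\min})$ when $s_i>0$. By (7), both squared norms are tame multiples of $\eta^{-2}$. Finally, $\Gamma\ge2p\ge\rho/\eta^2$. $\square$

**Lemma A5.** Let $n,d\ge1$, $t>0$, $m'\in[0,1]$ and $0<h\le1/2$. Define $w_i$ and $B$ from all $n$ eigenvalues of $XX^T$. Draw $\delta$ from the density $\varpi(\delta)=h^{-1}\cos^2(\pi\delta/2h)$ on $[-h,h]$. Set
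$$\sigma^2=\theta_1=1+(1-m')\delta,\qquad\theta_2=t(1-m'\delta),\qquad\beta\sim N(0,\theta_2I).$$
Then every estimator satisfies
$$E\{\sigma^2\mathrm{Reg}_V(\hat\beta)\}\ge\frac{(1-h)^2}{(1+h)^3}\,E\frac{2tB}{\sum(w_i-m')^2+C/h^2}+\mathcal J.$$
Here $C$ is absolute, $\mathsf r(\theta_1,\theta_2)=E\,\mathrm{tr}(X^TX/\theta_1+I/\theta_2)^{-1}$, and
$$\mathcal J=E\{\mathsf r(\theta_1,\theta_2)-\mathsf r(\theta_1,\theta_2\chi^2_d/d)\}\ge0.$$

*Proof.* Given $\theta$, the posterior mean of $\beta$ is $\hat\beta_\theta$, and its Bayes risk is $\mathsf r(\theta)$. By (2), the left side therefore equals $E\|\hat\beta-\hat\beta_\theta\|^2+\mathcal J$, which we may assume finite. Concavity of $\mathsf r$ in $\theta_2$ gives $\mathcal J\ge0$.

Condition on $X$. Then $v_i=1+\delta(w_i-m')$, and $\zeta_i=\sqrt{v_i}Z_i$ with $Z_i$ iid standard normal. The score is
$$\mathsf s=\partial_\delta\log(\varpi f_\theta)=\sum_jb_j(Z_j^2-1)+\varpi'/\varpi,\qquad b_j=\frac{w_j-m'}{2v_j}.$$
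Let $T=-tX^TW^2y$. By (7), $\partial_\delta\hat\beta_\theta=-tX^TW^2\mathrm{diag}(v_i)^{-2}y$. Integration by parts in $\delta$ gives
$$E\{\mathsf s\,T^T(\hat\beta-\hat\beta_\theta)\}=E\,T^T\partial_\delta\hat\beta_\theta\ge\frac{tB}{1+h}.$$

We have $\|T\|^2=t\sum w_i^2(1-w_i)v_iZ_i^2$. Since $|b_i|\le1$,
$$E(Z_i^2\mathsf s^2\mid\delta)\le2\sum b_j^2+10+3(\varpi'/\varpi)^2.$$
Also $E(\varpi'/\varpi)^2=\pi^2/h^2$. Hence
$$E\,\mathsf s^2\|T\|^2\le(1+h)\,tB\left\{\frac{\sum(w_i-m')^2}{2(1-h)^2}+\frac C{h^2}\right\}.$$
Apply the Cauchy–Schwarz inequality and average over $X$. $\square$

### Appendix B: Proofs of propositions contained in the main text

By Fatou's lemma, $R_V(\check\beta)$ is lower semicontinuous in $\beta$. The oracle risk and $\Gamma$ are continuous, so it suffices to prove the upper bounds for $\eta>0$. For $n^{1/4}\le d\le n^3$, we start from
$$\mathrm{Reg}_V(\check\beta)=E\|G\|^2+2E\,G^T(\hat\beta_r^*-\beta).\tag{12}$$

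Let $\Phi$ be as in Lemma A3(b), with values in the row space of $X$. Call $\Phi$ *negligible* if $E\|\Phi\|^2=O(n^{-j}\chi)$ for every $j$. By Lemmas A3(b) and A4(b) and the Cauchy–Schwarz inequality, subtracting a negligible $\Phi$ from $G$ changes (12) by $O(n^{-j}\chi)$ for every $j$. In particular, $G1_{\mathcal E^c}$ is negligible, and we work on $\mathcal E$ from now on.

**Proof of Proposition 2.** We are in the regular case.

*Step 1: Localization.* Write $v_i=\bar v(1+\xi\gamma_i)$, where $\bar v$ is the mean of the $v_i$ and $\xi=\sqrt{A/2}\,(\theta_1-\tau)/\bar v$. Recall that $\sum\gamma_i=0$ and $\sum\gamma_i^2=2$. The parameter $\xi$ ranges over an interval $J\supset(-\sqrt{A/2},\sqrt{A/2})$, and $d\theta\propto\bar v\,d\bar v\,d\xi$. Integrating out $\bar v$, the posterior density of $\xi$ is proportional to $e^{\Lambda(\xi)}$, where
$$\Lambda(\xi)=-\frac12\sum\log(1+\xi\gamma_i)-\frac{N-4}2\log\frac{Q(\xi)}{Q_0},\qquad Q(\xi)=\sum\frac{\zeta_i^2}{1+\xi\gamma_i}.$$

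We claim that $\xi\prec1$. If $\Delta\le n^\varepsilon$, then at most $Cn^\varepsilon$ indices have $|\ell_i|>1$. The other indices contribute at most $Cn^\varepsilon$ to
$$\sum(v_i-1)^2=N(\bar v-1)^2+2\bar v^2\xi^2.$$
Each single term is at most a fraction $1/N+\gamma_i^2/2\le\iota^2$ of this sum. For small $\varepsilon$, the whole sum is therefore at most $Cn^\varepsilon$. The claim follows from Lemma A4(a).

Let $\langle\cdot\rangle'$ denote the posterior restricted to $J'=J\cap[-n^\alpha,n^\alpha]$. By (7),
$$G_1:=\langle G_\theta\rangle'=-t\sqrt{2/A}\;X^TW^2\mathrm{diag}(M_i)\,y,\qquad M_i=\left\langle\frac\xi{1+\xi\gamma_i}\right\rangle'.$$
We have $G-G_1=\langle(G_\theta-G_1)1\{|\xi|>n^\alpha\}\rangle$. Both $\|G_\theta\|^2/\Gamma$ and $\|G_1\|^2/\Gamma$ are tame, the latter by Lemmas A1 and A2(b). Hence $G-G_1$ is negligible.

For the rest of the proof we condition on $X\in\mathcal E$. All estimates are uniform in $X$ and in $\xi\in J'$.

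*Step 2: The score.* Put $b=A/d\le1$ and $\tilde\zeta_i=\sqrt{w_i}\epsilon_i+\sqrt{1-w_i}\,g_i$, and define
$$S=\frac12\sum\gamma_i(\tilde\zeta_i^2-1)+\frac{\sqrt{A/2}}d\,(\|g\|^2-d).$$
We have $\varrho-1=-(\|g\|^2-d)/(2d)+O_\prec(1/d)$ and $\sum\gamma_i(1-w_i)=-\sqrt{2A}$. Hence (6) gives
$$\tfrac12\sum\gamma_i\zeta_i^2=S+O_\prec(\iota).$$

The variable $S$ is a centered Gaussian quadratic form with variance $1+b-2b=1-b$. Write $S=\sum\lambda_j(Z_j^2-1)$, where $\max|\lambda_j|\le C\iota$. For any smooth $\mu$ with $|\mu'|\le1$, Stein's lemma gives
$$E\,S\mu(S)=E\Big\{\mu'(S)\sum2\lambda_j^2Z_j^2\Big\}=(1-b)E\mu'(S)+O(\iota).\tag{13}$$

*Step 3: The posterior.* By Lemma A3(a), $Q_0=N+O_\prec(\sqrt N)$ and $\sum\gamma_i^2\zeta_i^2=2+O_\prec(\iota)$. Taylor expansion gives $Q(\xi)-Q_0\prec n^{2\alpha}$ and
$$\Lambda(\xi)=\xi S-\xi^2/2+O_\prec(n^{3\alpha}\iota).$$
Let $\mu(s)$ be the mean of $N(s,1)$ conditioned on $J'$. Its derivative $\mu'(s)$ is the corresponding variance, which lies in $[0,1]$. Therefore
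$$M_i=\mu(S)+O_\prec(n^{5\alpha}\iota),\qquad\mathrm{Var}'(\xi)=\mu'(S)+O_\prec(n^{5\alpha}\iota).\tag{14}$$

We also need $\partial_\epsilon M_i=\mathrm{Cov}'\{\xi/(1+\xi\gamma_i),\partial_\epsilon\Lambda\}$. Put $\nu_i=\sqrt{w_i}\zeta_i\epsilon_i$. Up to terms not depending on $\xi$,
$$\partial_\epsilon\Lambda=-\frac{N-4}{Q(\xi)}\sum\frac{\nu_i}{1+\xi\gamma_i}.$$
By (6), $\max|\nu_i|\prec1$ and $\sum\gamma_i\nu_i=\sqrt{2A}+O_\prec(1)$. Since $A\le N$, the last display equals $\sqrt{2A}\,\xi+O_\prec(n^{2\alpha})$, again up to terms not depending on $\xi$. Hence
$$\partial_\epsilon M_i=\sqrt{2A}\,\mu'(S)+O_\prec\{n^{5\alpha}(\iota\sqrt A+1)\}.\tag{15}$$

*Step 4: The two terms in (12).* Let $\Psi=tB/A$. By (14) and Lemmas A2(b) and A3(a),
$$\|G_1\|^2=\frac{2t}A\sum M_i^2w_i^2(1-w_i)\zeta_i^2=2\Psi\{\mu(S)^2+O_\prec(n^{9\alpha}\iota)\}.$$

By Lemma A3(b),
$$2E\,G_1^T(\hat\beta_r^*-\beta)=\frac{2t}d\sqrt{\frac2A}\;E\sum_i\varrho g_iw_i^2\sqrt{1-w_i}\,\big(\zeta_i\,\partial_\epsilon M_i+M_i\sqrt{w_i}\,\epsilon_i\big).$$
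We have $\sum\varrho g_iw_i^2\sqrt{1-w_i}\,\zeta_i=B+O_\prec(w_*^2\sqrt{ru_*})$. Also $\sum w_i^2\sqrt{1-w_i}\le rw_*^2\sqrt{u_*}$. By (15), the sum in the display is
$$\sqrt{2A}\,B\mu'(S)+O_\prec\{n^{5\alpha}rw_*^2\sqrt{u_*}\,(\iota\sqrt A+1)\}.$$
The main term contributes $4\Psi b\,E\mu'(S)$. By Lemma A2(b), the contribution of the error, divided by $\Psi$, is
$$O_\prec\left\{\frac{n^{9\alpha}\sqrt A\,(\iota\sqrt A+1)}{d\sqrt{u_*}}\right\}=O_\prec(n^{9\alpha}\iota).$$

All of these normalized errors are tame, because $|\xi|\le n^\alpha$ and $Q(\xi)\asymp Q_0$. The conditional contribution of $G_1$ to (12) is thus
$$2\Psi\left[E\{\mu(S)^2+2b\mu'(S)\}+O(n^{-1/20})\right].\tag{16}$$

*Step 5: Conclusion.* Since $0\in J'$, integration by parts under the truncated normal law gives $E\,\xi(\xi-s)\le1$. Equivalently, $\mu(s)^2+\mu'(s)\le1+s\mu(s)$. Combining this with (13),
$$E\{\mu(S)^2+2b\mu'(S)\}\le1+bE\mu'(S)+O(\iota)\le1+b+O(\iota).$$
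By Lemmas A1 and A2(b),
$$2\Psi(1+b)=2tB(1/A+1/d)\sim\Gamma/n.$$
This proves (a).

In the setting of (b), $A\to\infty$, so both endpoints of $J'$ diverge. Then $\mu(S)-S\to0$ and $\mu'(S)\to1$ in $L^2$. The expectation in (16) is $(1-b)+2b+o(1)$, which proves (b). $\square$

**Proof of Proposition 1.** We consider four cases.

*The regular case.* Apply Proposition 2(a) and the bound $\Gamma\le2(1+\eta^2)$.

*The threshold case.* Here $t\sim(1+\eta^2)/n$, so it suffices to show that the regret is at most $\{2+o(1)\}t$.

Both $\hat\beta_\theta$ and $\theta_2Q_\theta$ depend on $\theta$ only through $\theta_1/\theta_2$. Hence
$$X^T\psi=\langle\hat\beta_\theta/\theta_2\rangle=(N-4)\langle\hat\beta_\theta/(\theta_2Q_\theta)\rangle.$$
Together with (9), this gives the exact decomposition
$$G=\frac{Q_0}{N-4}\,tX^TW^{1/2}\Xi+G_2,\qquad G_2=\left\langle\Big(1-\frac{Q_0}{\tau Q_\theta}\Big)\hat\beta_\theta\right\rangle.\tag{17}$$

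We first bound $\Xi$. By (9),
$$\epsilon^T\psi=\frac{N-4}{Q_0}\,\epsilon^TWy+\epsilon^TW^{1/2}\Xi.$$
Since $\mathrm{tr}\,W\le Ck$, the first term is $\mathrm{tr}\,W+O_\prec(\sqrt k)$. The second is at most $(\epsilon^TW\epsilon)^{1/2}\|\Xi\|$ in absolute value. The variable $\|\epsilon\|^2-N+2$ has mean 2 and $L^4$ norm $O(\sqrt n)$. As $k/n\le5n^{-\alpha}$, Lemma A3(c) and Hölder's inequality give, conditionally on $X\in\mathcal E$,
$$E\|\Xi\|^2\le4-\frac{2(N-4)}d+O(n^{-\alpha/3})\{1+(E\|\Xi\|^2)^{1/2}\}.$$
Since $N/d\to1$, we conclude that
$$E\|\Xi\|^2\le2+o(1).\tag{18}$$

We next bound $G_2$. The $\ell_i$ are monotone in $i$, and Lemma A4(a) gives $\sum\min(\ell_i^2,|\ell_i|)\prec1$. Hence $v_k-1\prec k^{-1/2}$, and $v_i-1\prec n^{-1/2}$ at $i=\lceil N/4\rceil$ and $i=\lceil3N/4\rceil$. Use the identity
$$(v_i-1)(1/t+s_i)=(\theta_1-1)/t+(\tau-1)s_i$$
at these two indices and subtract. By Lemma A2(c), $\tau-1\prec n^{-1/2}$.

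Since $v_i-\tau=(\theta_1-\tau)w_i$, it follows that $(\theta_1-\tau)w_k\prec k^{-1/2}$. For $i>k$ we have $w_i/w_k\le Ck^2/i^2$, so
$$\sum_{i>k}|\ell_i-\log\tau|\prec\sqrt k.$$
The same bound holds for the sum over $i\le k$, by the Cauchy–Schwarz inequality. Consequently,
$$Q_\theta-Q_0=-\sum\ell_i-2\log L=-N\log\tau+O_\prec(\sqrt k).$$
Since $N/Q_0=1+O_\prec(n^{-1/2})$, this yields
$$\tau Q_\theta/Q_0=1+O_\prec(\sqrt k/n).$$

Also $\|\hat\beta_\theta\|^2\le\theta_2Q_\theta\prec tn$. The integrand in $G_2$ therefore has norm $\prec\sqrt{tk/n}$. It is a tame multiple of $\sqrt t$, by Lemma A4(b) and the bound
$$\left\|\frac{Q_0\hat\beta_\theta}{\tau Q_\theta}\right\|^2\le\frac{tQ_0^2}{v_NQ_\theta}.$$
Thus $E\|G_2\|^21_{\mathcal E}=o(t)$.

The operator norm of $tX^TW^{1/2}$ is at most $\sqrt t$, and $Q_0/(N-4)\le1+n^{-1/3}$ on an overwhelming event. Off that event we use the tameness of $\|G\|^2/t$. Now (17) and (18) give
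$$E\|G\|^2\le\{2+o(1)\}t.$$
Finally, on $\mathcal E$ the conditional $L^4$ norm of $\|\Pi\widetilde W\beta\|$ is at most $C\sqrt{tk}$. By Lemma A3(b), the cross term in (12) is $O(d^{-1}\sqrt n\,\sqrt{tk}\,\sqrt t)=o(t)$.

*The case $d<n^{1/4}$.* Take $\sigma=1$ and let $\nu=\|X\beta\|^2$. For $d\ge3$, the risk formula of James and Stein (1961) is
$$E\{\|X(\check\beta-\beta)\|^2\mid X\}=d-\frac{n-d}{n-d+2}(d-2)^2E\{1/\chi^2_d(\nu)\}.$$
The Poisson representation of the noncentral $\chi^2$ law and Jensen's inequality give $E\{1/\chi_d^2(\nu)\}\ge1/(d-2+\nu)$. The conditional risk is therefore at most
$$\min\left\{d,\ 2+\frac{d\nu}{d+\nu}+\frac{2d}{n-d+2}\right\},$$
and this bound is trivial for $d\le2$.

We have $\|\check\beta-\beta\|^2\le\|X(\check\beta-\beta)\|^2/s_{\min}$. Fact 1 in the proof of Lemma A2, with the inverse Wishart bound there, gives $E|n/s_{\min}-1|=O(\sqrt{d/n})$. Since $E\nu=n\eta^2$, concavity gives
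$$nR_V(\check\beta)\le2+\frac{dn\eta^2}{d+n\eta^2}+O(d^{3/2}n^{-1/2}).$$
By (2) and Jensen's inequality, $nR_V(\hat\beta_r^*)\ge dn\eta^2/(d+n\eta^2)$. Hence $n\,\mathrm{Reg}_V(\check\beta)\le2+O(n^{-1/8})$.

*The case $d>n^3$.* The matrix $X^TX$ has at least $d-n$ zero eigenvalues, so (2) gives
$$\mathrm{Reg}_V(0)\le\eta^2n/d.\tag{19}$$
This is at most $\eta^2/n^2$. $\square$

**Proof of Proposition 3.** For (a) and (b), apply Lemma A5 with $t=\varepsilon/(n+d)$ and $m'=1/(1+td)$. Then $|w_i-m'|\le t|s_i-d|$, so
$$E\sum(w_i-m')^2\le t^2nd(n+1).$$
Also $B\ge t\,\mathrm{tr}(XX^T)/(1+ts_n)^3$, and the prior mean of $\sigma^2(1+\eta^2)$ is at most $1+\varepsilon$.

Let $\mathcal A=\{\mathrm{tr}\,XX^T\ge c_1nd,\ s_n\le c_2(n+d)\}$. For $Y>0$ we have $E(1_{\mathcal A}/Y)\ge P(\mathcal A)^2/EY$. Therefore
$$\mathcal R(n,d)\ge\frac{(1-h)^2c_1P(\mathcal A)^2}{(1+h)^3(1+\varepsilon)(1+c_2\varepsilon)^3}\cdot\frac{2t^2nd}{t^2nd(n+1)+C/h^2}.$$

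For (a), take $\varepsilon=1$ and $h=1/2$. Choose absolute constants $c_1,c_2$ such that $P(\mathcal A)\ge1/2$ for all $n,d$. The claim follows because $t^2nd\ge\frac14\min(d/n,\,n/d)$.

For (b), take $c_1=1-\varepsilon$ and $c_2=5$. Then $P(\mathcal A)\to1$ and $t^2n^2d\to\infty$. Let $n\to\infty$, and then let $\varepsilon,h\to0$.

For (c), apply Lemma A5 with $t=\eta_0^2/d$, and let $m'$ be the value of $m$ at $(\rho,\eta_0^2)$. By the Marčenko–Pastur theorem, $\sum(w_i-m')^2/A_0\to1$ and $B/B_0\to1$ in probability, and $A_0,B_0\asymp n$. By Fatou's lemma, the first term in Lemma A5 is at least $\{1-O(h)-o(1)\}\,2tB_0/A_0$.

With $\tilde w_i=\theta_1/(\theta_1+\theta_2s_i)$, we have
$$\theta_2^2\,\frac{\partial^2\mathsf r}{\partial\theta_2^2}=-2\theta_2E\sum\tilde w_i^2(1-\tilde w_i).$$
Since $\mathrm{Var}(\chi_d^2/d)=2/d$, Taylor's theorem gives $\mathcal J\ge\{1-O(h)-o(1)\}\,2tB_0/d$. By Lemma A1, the two terms together are at least $\{1-O(h)-o(1)\}\,\Gamma(\rho,\eta_0^2)/n$.

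It remains to restrict the prior to $\mathcal N$. Project $\hat\beta$ onto a fixed ball containing every $\beta$ allowed by $\mathcal N$. This does not increase its risk on $\mathcal N$. For small $h$, the prior probability of $\mathcal N^c$ is exponentially small in $d$, so $\mathcal N^c$ contributes $o(1/n)$ to the average regret of the projected estimator. Since $E\sigma^2=1$, the result follows by letting $h\to0$. $\square$

**Proof of Corollary 1.** For $\rho<1$, positivity of $p$ gives $m\ge1-\rho$ and $D\ge1-\rho$. Since $D+a^2\le2D$ and $p=\rho/(\rho+m\eta^2)$,
$$\Gamma\le\frac{4p}{mD^2}\le\frac4{(1-\rho)^4}\cdot\frac\rho{\rho+\eta^2}.$$
Apply Proposition 2(a). $\square$

**Proof of Corollary 2.** Proposition 1 gives $\mathcal R\le3/n$ for all $d$, once $n$ exceeds an absolute constant. For smaller $n$, the zero estimator gives $\mathcal R\le1\le C/n$. The bound $\mathcal R\le n/d$ follows from (19). The remaining claims follow from Propositions 1 and 3. $\square$

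## References

Bai, Z. D. (1993). Convergence rate of expected spectral distributions of large random matrices. Part II. Sample covariance matrices. *Ann. Probab.* **21** 649–672.

Baranchik, A. J. (1973). Inadmissibility of maximum likelihood estimators in some multiple regression problems with three or more independent variables. *Ann. Statist.* **1** 312–321.

Bellec, P. C. and Yang, D. (2019). The cost-free nature of optimally tuning Tikhonov regularizers and other ordered smoothers. arXiv:1905.12517.

Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces* **1** 317–366.

Dicker, L. (2011). Dense signals, linear estimators, and out-of-sample prediction for high-dimensional linear models. arXiv:1102.2952.

Dicker, L. H. (2014). Variance estimation in high-dimensional linear models. *Biometrika* **101** 269–284.

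Dicker, L. H. (2016). Ridge regression and asymptotic minimax estimation over spheres of growing dimension. *Bernoulli* **22** 1–37.

Dicker, L. H. and Erdogdu, M. A. (2016). Maximum likelihood for variance estimation in high-dimensional linear models. *Proc. AISTATS*.

Dobriban, E. and Wager, S. (2018). High-dimensional asymptotics of prediction: Ridge regression and classification. *Ann. Statist.* **46** 247–279.

Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: A Bayesian Cramér–Rao bound. *Bernoulli* **1** 59–79.

Hartigan, J. A. (2004). Uniform priors on convex sets improve risk. *Statist. Probab. Lett.* **67** 285–288.

Hastie, T., Montanari, A., Rosset, S. and Tibshirani, R. J. (2022). Surprises in high-dimensional ridgeless least squares interpolation. *Ann. Statist.* **50** 949–986.

James, W. and Stein, C. (1961). Estimation with quadratic loss. *Proc. Fourth Berkeley Symp.* **1** 361–379.

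Kneip, A. (1994). Ordered linear smoothers. *Ann. Statist.* **22** 835–866.

Patil, P., Wei, Y., Rinaldo, A. and Tibshirani, R. J. (2021). Uniform consistency of cross-validation estimators for high-dimensional ridge regression. *Proc. AISTATS*.

Stark, T. and Dörnemann, N. (2026). Quantitative resolvent calculus for sample covariance matrices. arXiv:2610.33087.

Stein, C. (1981). Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* **9** 1135–1151.
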